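\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\WF}{WF_a}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Propagation of analytic singularities]{Propagation of Analytic
Singularities for Sums of Squares of Vector Fields and a Conjecture of Treves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2006, F. Treves conjectured that the analytic singularities of the
solutions of a sum of squares of real analytic vector fields propagate along
the bicharacteristic leaves of its Poisson strata. We show that this is false
in every dimension $n\geq3$. For sub-Laplacians on stratified groups of step
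two we find the correct law, with no assumption on the rank of the symplectic
form: a singularity with central frequency $\tau$ propagates along the cosets
of the subgroup generated by the kernel of $\tau([\cdot,\cdot])$, and need not
propagate further. It follows that the conjecture holds on the free groups of
step two and fails on a group of dimension six. The corrected law itself fails
on a group of step four.
\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

In his paper \cite{Tr06}, Treves studied the operators
\begin{equation}\label{P}
P=X_1^2+\dots+X_\nu^2,
\end{equation}
where the $X_j$ are real vector fields with analytic coefficients satisfying
H\"ormander's bracket condition. If $Pu$ is analytic, then $u$ is smooth
\cite{Ho67} and its analytic wave front set $\WF(u)$ lies in the
characteristic variety $\Char P$. Treves divides $\Char P$ into \emph{Poisson
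strata} (see also \cite{Tr99,BoTr}). One first splits this analytic set into
connected analytic manifolds. One then refines the partition until the rank of
the restricted symplectic form, and the length of the shortest non-vanishing
Poisson bracket of the $X_j$, are constant on each piece. The kernel of the
restricted symplectic form foliates each stratum by \emph{bicharacteristic
leaves}. The conjecture made in \cite{Tr06} is the following.

\begin{itemize}
\item[(T)] \emph{If $Pu$ is analytic in an open set $\Omega$, then $\WF(u)$
contains every bicharacteristic leaf over $\Omega$ that it meets.}
\end{itemize}

The model for (T) is the operator $\partial_x^2+x^2\partial_t^2+\partial_s^2$
of Baouendi and Goulaouic \cite{BG}, whose leaves are lines parallel to the
$s$ axis. More generally, (T) is known when $\Char P$ is a manifold on which
the symplectic form has constant rank and the principal symbol vanishes
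exactly to second order. See Bony and Schapira \cite{BS}, Grigis, Schapira and
Sj\"ostrand \cite{GSS}, and the related results in \cite{HS,Sj83,BoTa}.
Treves also conjectured that $P$ is analytic hypoelliptic if and only if all
its strata are symplectic. Albano, Bove and Mughetti \cite{ABM} disproved the
sufficiency part of that statement. Their counterexample concerns a symplectic
stratum, whose leaves are points, so it does not bear on (T).

Here we disprove (T). Our first example, in $\{|x|<1\}\subset\R^3$, is
\begin{multline}\label{P1}
P_1=(\cos x\,\partial_x+y\partial_t)^2+(\cos x\,\partial_y-x\partial_t)^2\\
+(\sin x\,\partial_x)^2+(\sin x\,\partial_y)^2+Z^2,
\end{multline}
where $Z=t\partial_t+\frac12(x\partial_x+y\partial_y)$. On functions radial in
$(x,y)$ it acts like a variant of M\'etivier's operator \cite{Me81b}, and this
produces an isolated singularity. Its leaves are created by a term containing
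the rotation field $x\partial_y-y\partial_x$, which annihilates such
functions.

One might try to repair (T) by keeping only the directions generated by the
vector fields themselves. Call a curve in $\Char P$ \emph{abnormal} if its
velocity is everywhere a linear combination of the Hamilton fields of the
$X_j$. To test propagation along these curves we use
\begin{equation}\label{P2}
P_2=\partial_x^2+(\partial_y+x\partial_{t_1}+x^2\partial_{t_2}
+x^3\partial_t)^2+(\partial_r+x\partial_s)^2
\end{equation}
in $\R^7$, which is the sub-Laplacian of a stratified group of step four, and
\begin{equation}\label{P3}
P_3=\partial_x^2+(\partial_y+x^3\partial_t)^2
+(1-3x^2)\bigl(\partial_p^2+(\partial_q+p\partial_t)^2\bigr)+\partial_s^2
\end{equation}
in $\{|x|<\frac12\}\subset\R^6$. The latter is a sum of squares of five
independent fields which, with their first brackets, span the tangent space.

\begin{theorem}\label{th:1}
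{\rm(a)} $\Char P_1$ consists of two bicharacteristic leaves, each projecting
onto the $y$ axis, and $P_1u=0$ has a solution whose analytic singular support
is the origin. The conjecture {\rm(T)} is false in every dimension $n\geq3$.

{\rm(b)} Let $P$ be $P_2$ or $P_3$, and let $\gamma$ be the $y$ axis with the
covector $dt$. Then $\gamma$ is an abnormal curve, and $Pu=0$ has a solution
for which $\WF(u)\cap\gamma$ is a single point.
\end{theorem}

On groups of step two, by contrast, the abnormal curves give the exact answer.
Let $[\cdot,\cdot]:\R^m\times\R^m\to\R^d$ be a skew bilinear map whose values
span $\R^d$, and let $G=\R^m\times\R^d$ with the product
$$
(x,t)(x',t')=\bigl(x+x',\,t+t'+\tfrac12[x,x']\bigr).
$$
With $e_1,\dots,e_m$ the standard basis of $\R^m$, put
\begin{equation}\label{PG}
P_G=\sum_{j=1}^mX_{e_j}^2,\qquad
X_v=v\cdot\partial_x+\tfrac12[x,v]\cdot\partial_t .
\end{equation}
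Every sub-Laplacian on a stratified group of step two has this form. Analytic
hypoellipticity on these groups was studied by M\'etivier \cite{Me80}, and
propagation of $C^\infty$ singularities by Grigis \cite{Gr}.

Throughout, $\langle\cdot,\cdot\rangle$ is the standard scalar product,
extended \emph{bilinearly} to complex vectors. For $\tau\in\R^d$ define the
skew matrix $J_\tau$ by
$\langle J_\tau x,x'\rangle=\langle\tau,[x,x']\rangle$. Then $\Char P_G$ is
given by $\xi=-\frac12J_\tau x$, and we write its points as
$(g,\tau)\in G\times(\R^d\setminus0)$. Set
$$
K_\tau=\ker J_\tau,\qquad H_\tau=K_\tau\times[K_\tau,K_\tau],
$$
where $[K_\tau,K_\tau]$ is the span of the brackets of elements of $K_\tau$.
Thus $H_\tau$ is the subgroup of $G$ generated by $K_\tau\times\{0\}$. Along an
abnormal curve $\tau$ is constant and the velocity is $X_v$ with
$v\in K_\tau$. Hence the abnormal curves through $(g,\tau)$ sweep out
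$gH_\tau\times\{\tau\}$.

\begin{theorem}\label{th:2}
Let $\Omega\subset G$ be open, $g\in\Omega$ and $\tau\in\R^d\setminus0$.

{\rm(a)} If $P_Gu$ is analytic in $\Omega$ and $(g,\tau)\in\WF(u)$, then
$(g',\tau)\in\WF(u)$ for every $g'$ in the connected component of $g$ in
$gH_\tau\cap\Omega$.

{\rm(b)} If $\Omega$ is bounded and $K_\tau\neq0$, there is
$u\in C^\infty(\Omega)$ with $P_Gu=0$ and
$$
\WF(u)=(gH_\tau\cap\Omega)\times\{\lambda\tau:\lambda>0\}.
$$
\end{theorem}

When $K_\tau=0$ no solution is singular at $(g,\tau)$, by the microlocal form
\cite{Me81a,Sj83} of the theorem of Treves and Tartakoff \cite{Tr78,Ta80}. The
constant rank results quoted above give (a) where $J_\tau$ has maximal rank.
Theorem \ref{th:2} also covers the covectors at which the rank drops, however
singular their locus may be, and it is there that (T) can fail.

The Poisson strata of $P_G$ have the form $G\times S$, with $S$ a conic
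submanifold of $\R^d\setminus0$. In Section \ref{s:rem} we compute their leaves
and obtain the following.

\begin{corollary}
The conjecture {\rm(T)} holds for $P_G$ if and only if
$(T_\tau S)^\perp=[K_\tau,K_\tau]$ for every stratum $G\times S$ and every
$\tau\in S$. It holds on all free groups of step two. It fails on the group
with $m=4$, $d=2$ whose non-zero brackets $[e_j,e_k]$, $j<k$, are
\begin{equation}\label{six}
[e_1,e_2]=(1,0),\qquad [e_1,e_3]=[e_2,e_4]=(0,1).
\end{equation}
\end{corollary}

\section{Proof in the case of the operators (\ref{P1})--(\ref{P3})}

We use repeatedly that $\WF(u)$ projects onto the analytic singular support of
$u$, and that it lies in the characteristic set of any differential operator
with analytic coefficients which maps $u$ to an analytic function
\cite[Theorems 8.4.5 and 8.6.1]{Ho}.

\subsection{The operator $P_1$}
For $0<|x|<1$ the fields in \eqref{P1} span $\R^3$. At $x=0$ their symbols are
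$\xi+y\tau$, $\eta$, $0$, $0$ and $t\tau+\frac12y\eta$. So $\Char P_1$ is the
union of the two connected analytic surfaces
$$
\Sigma_\pm=\{x=t=\eta=0,\ \xi=-y\tau,\ \pm\tau>0\}.
$$
At $x=0$ the bracket of the first two fields is $-2\partial_t$, whose symbol
has no zero on $\Sigma_\pm$. The form $\xi\,dx+\eta\,dy+\tau\,dt$ vanishes on
$\Sigma_\pm$, and hence so does the symplectic form. Therefore each of
$\Sigma_\pm$ is one Poisson stratum and one leaf.

Expanding the squares gives
$$
P_1=\partial_x^2+\partial_y^2+(x^2+y^2)\partial_t^2+Z^2
-2\cos x\;\partial_t(x\partial_y-y\partial_x).
$$
Let $W=t+\frac i2(x^2+y^2)$. The rotation field annihilates $W$, and $ZW=W$.
If $f$ is holomorphic in the upper half plane and smooth up to the real axis,
it follows that
\begin{equation}\label{ode}
P_1f(W)=2if'(W)+W\bigl(Wf'(W)\bigr)'.
\end{equation}
Take for $f$ a primitive of
$$
h(W)=\int_0^\infty\frac{e^{-s}\,ds}{1-isW/2}.
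$$
This function is holomorphic off the ray $-i[0,\infty)$. It is smooth on
$\im W\geq0$, since there $|1-isW/2|\geq1$, and
$h^{(k)}(0)=(i/2)^k(k!)^2$. Integrating by parts,
$$
W(Wh)'=-2i\int_0^\infty e^{-s}\frac{d}{ds}\frac1{1-isW/2}\,ds=2i-2ih .
$$
By \eqref{ode}, $P_1f(W)=2i$, so $u=\re f(W)$ solves $P_1u=0$. It is analytic
where $W\neq0$, that is, off the origin. It is not analytic at the origin,
because $|\partial_t^{2k+1}u(0)|=4^{-k}((2k)!)^2$. Thus $\WF(u)$ meets a leaf
without containing it.

For $n>3$, add to $P_1$ the Laplacian in $n-3$ new variables. The
characteristic variety is then the product of $\Sigma_+\cup\Sigma_-$ with the
zero section of $T^*\R^{n-3}$. It again consists of two leaves, and the same
$u$ contradicts (T). This proves Theorem \ref{th:1}(a).

\subsection{The operators $P_2$ and $P_3$}
In both cases $\gamma$ lies in the characteristic variety and is an integral
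curve of the Hamilton field of the second vector field. So it is abnormal.

Put $X=\partial_x$, $X'=\partial_y+x^3\partial_t$ and, this time,
$$
W=t+\tfrac i4x^4+\tfrac i{64}(y+ix)^4,\qquad
\im W=\tfrac18x^4+\tfrac1{64}(y^2-3x^2)^2 .
$$
We have $(X-iX')W=0$ and $X^2+X'^2=(X+iX')(X-iX')+3ix^2\partial_t$. Hence
$$
(X^2+X'^2)e^{i\lambda W}=-3\lambda x^2e^{i\lambda W}.
$$
Since also $(\partial_p^2-\lambda^2p^2)e^{-\lambda p^2/2}
=-\lambda e^{-\lambda p^2/2}$, the smooth functions
\begin{align*}
u_2&=\int_0^\infty\re\bigl(e^{i\lambda W}\bigr)\,
e^{s\sqrt{3\lambda}-\lambda^{3/4}}\,d\lambda,\\
u_3&=\int_0^\infty\re\bigl(e^{i\lambda W}\bigr)\,
e^{-\lambda p^2/2+s\sqrt{\lambda}-\lambda^{3/4}}\,d\lambda
\end{align*}
satisfy $P_2u_2=0$ and $P_3u_3=0$. They are analytic where $\im W>0$, in
particular on the $y$ axis away from the origin. They are not analytic at the
origin, where $|\partial_t^{2k}u_j|=\frac43\Gamma(\frac43(2k+1))$.

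It remains to see that $(0,dt)\in\WF(u_j)$. As $u_j$ is real, it is enough to
show that $\WF(u_j)$ contains only multiples of $dt$ over the origin. For
$P_3$ these are the only characteristic covectors there. For $P_2$ we use in
addition the equations $\partial_{t_1}u_2=\partial_{t_2}u_2=0$, which exclude
components along $dt_1$ and $dt_2$. Finally, $u_2$ extends to a smooth
function of complex $s$ satisfying the Cauchy--Riemann equation in $s$.
Restricting to real $s$ by \cite[Theorem 8.5.1]{Ho}, we see that the component
along $ds$ vanishes too. Theorem \ref{th:1} is proved.

\section{Proof in the case of a general group of step two (\ref{PG})}

Write $P=P_G$ and $X_j=X_{e_j}$. Fix a unit vector $\tau_0\in\R^d$, the
covector of Theorem \ref{th:2}, and put $K=K_{\tau_0}$, $H=H_{\tau_0}$. Left
translations and the dilations $\delta_r(x,t)=(rx,r^2t)$ preserve the equation
$Pu=0$. Acting on $\Char P$, they do not change the direction of $\tau$. Norms
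without a subscript are those of $L^2(G)$.

\subsection{Two criteria}
Given a compact set and a neighborhood of it, there are \emph{Ehrenpreis
cut-offs} $\varphi_N$, $N\geq1$, equal to $1$ on the set and supported in the
neighborhood, such that
$$
|\partial^\alpha\varphi_N|\leq(C_0N)^{|\alpha|},\qquad
|\partial^{\alpha+\beta}\varphi_N|\leq C_\beta(C_0N)^{|\alpha|}
$$
for $|\alpha|\leq2N$ and all $\beta$. We need two standard facts.

\smallskip
(E) \cite[Lemma 8.4.4]{Ho} Let $E$ be compact, let $\Gamma$ be a closed cone,
and suppose $\WF(u)\cap(E\times\Gamma)=\emptyset$. If the $\varphi_N$ are
Ehrenpreis cut-offs supported in $E$, then
$|\widehat{\varphi_Nu}(\zeta)|\leq C(CN/|\zeta|)^N$ for $\zeta\in\Gamma$ and
all $N$.

\smallskip
(F) \cite[Theorem 9.6.3]{Ho} For a bounded measurable function $f$ let
$$
T_\lambda f(w,\zeta)=\int e^{-i\lambda\langle\zeta,w'\rangle
-\lambda|w-w'|^2/2}f(w')\,dw'.
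$$
Then $(w_0,\zeta_0)\notin\WF(f)$ if and only if $T_\lambda f$ decays
exponentially as $\lambda\to\infty$, uniformly near $(w_0,\zeta_0)$.

\subsection{High derivatives along $K$}
Let $v\in K$ be a unit vector, and let
$$
Y=v\cdot\partial_x+\tfrac12[v,x]\cdot\partial_t=X_v+[v,x]\cdot\partial_t .
$$
This field generates the left translations by $(yv,0)$, $y\in\R$, so it
commutes with $P$. Let $Q=\{|x|\leq2,\ |t|\leq2\}$ and
$\varphi_N=\psi_N(x)\chi_N(t)$. Here $\psi_N$ and $\chi_N$ are fixed
Ehrenpreis cut-offs, equal to $1$ on the unit balls and supported in the balls
of radius $2$.

For a parameter $L\geq1$, let $\Pi$ be the Fourier multiplier in $t$ given by
the characteristic function of the ball
$$
B_N=\{\tau:|\tau-LN\tau_0|\leq N\}.
$$
It commutes with the $X_j$, with $Y$, and with multiplication by functions of
$x$. Since $J_{\tau_0}v=0$,
\begin{equation}\label{small}
|J_\tau v|\leq CN\qquad\text{for }\tau\in B_N,
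\end{equation}
with $C$ \emph{independent of $L$}. This replaces any hypothesis on the rank
of $J_\tau$.

\begin{lemma}\label{l:der}
There is $C_*\geq1$, depending only on $G$, such that if $Pu=0$ near $Q$ and
$\|u\|_{L^2(Q)}\leq1$, then
$$
\|\Pi Y^N(\varphi_Nu)\|\leq(C_*N)^N\qquad\text{for all }N,L\geq1.
$$
\end{lemma}

\begin{proof}
We use an $L^2$ iteration of the kind found in \cite{BDT}: the derivatives to
be estimated commute with the operator, and each step may put two derivatives
on the cut-off.

Let $Pw=0$ near $Q$ and $\varphi\in C_0^\infty(Q)$. Put $f=\Pi(\varphi w)$ and
$$
\mathcal M=\max_{|\beta|\leq2}N^{-|\beta|}
\|\Pi((\partial^\beta\varphi)w)\|.
$$
From $P(\varphi w)=2\sum X_j((X_j\varphi)w)-(P\varphi)w$ we get
$$
\sum_j\|X_jf\|^2=2\sum_j\bigl(\Pi((X_j\varphi)w),X_jf\bigr)_{L^2}
+\bigl(\Pi((P\varphi)w),f\bigr)_{L^2}.
$$
The coefficients of $X_j$ and $P$ depend only on $x$ and are bounded on $Q$.
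Therefore $\|\Pi((X_j\varphi)w)\|\leq CN\mathcal M$ and
$\|\Pi((P\varphi)w)\|\leq CN^2\mathcal M$, while $\|f\|\leq\mathcal M$. It
follows that $\|X_jf\|\leq CN\mathcal M$. Now
$$
\Pi(\varphi Yw)=X_vf+[v,x]\cdot\partial_tf-\Pi((Y\varphi)w).
$$
The operator in the middle term has symbol $i\langle J_\tau v,x\rangle$, so
\eqref{small} gives
\begin{equation}\label{step}
\|\Pi(\varphi Yw)\|\leq C_1N\max_{|\beta|\leq2}N^{-|\beta|}
\|\Pi((\partial^\beta\varphi)w)\|,
\end{equation}
with $C_1$ depending only on $G$.

Every $Y^ju$ is annihilated by $P$. If $|\alpha|=N-j$, then $j$ applications of
\eqref{step} yield
$$
\|\Pi((\partial^\alpha\varphi_N)Y^ju)\|\leq(C_1N)^j
\max_{|\beta|\leq2j}N^{-|\beta|}\|(\partial^{\alpha+\beta}\varphi_N)u\|
\leq(C_2N)^N,
$$
since $|\alpha+\beta|\leq2N$. The field $Y$ annihilates its own coefficients.
Hence $Y^l\varphi_N=\sum_{|\alpha|=l}b_\alpha(x)\partial^\alpha\varphi_N$ with
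$\sum_\alpha\sup_Q|b_\alpha|\leq C^l$, and Leibniz' formula completes the
proof.
\end{proof}

\subsection{One step of the propagation}
Put $c=1/(4eC_*)$.

\begin{lemma}\label{l:step}
Let $Pu=0$ near $Q$ and $(0,\tau_0)\in\WF(u)$. Then
$((cv,t),\tau_0)\in\WF(u)$ for some $t$ with $|t|\leq2$.
\end{lemma}

\begin{proof}
Assume that there is no such $t$, and normalize $\|u\|_{L^2(Q)}\leq1$. Since
$\WF(u)$ is a closed subset of $\Char P$, there are $0<\rho\leq c$ and a closed
conic neighborhood $\Gamma$ of $\tau_0$ such that $\WF(u)$ does not meet
$$
\{|x-cv|\leq3\rho,\ |t|\leq2\}\times(\R^m\times\Gamma).
$$
Let $\psi'_N$ be Ehrenpreis cut-offs equal to $1$ for $|x-cv|\leq2\rho$ and
supported in $|x-cv|\leq3\rho$. For large $L$ we have $B_N\subset\Gamma$, and
$|\tau|\geq LN/2$ on $B_N$. By (E) and Plancherel's theorem, for $N>m$,
\begin{equation}\label{source}
\varepsilon_N:=\|\Pi(\psi'_N\chi_Nu)\|\leq C_LN^{(m+d)/2}(C_3/L)^N.
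\end{equation}
Here $C_3$ depends on $u$ and $\rho$ but not on $L$. We now fix $L$ so large
that, in addition, $(2c/\rho)(C_3/L)\leq\frac14$.

Define a smooth function $F:\R\to L^2(G)$ by
$$
F(y)(x,t)=\mathbf 1_{\{|x|\leq\rho\}}\,
\bigl(\Pi(\varphi_Nu)\bigr)\bigl(x+yv,\,t+\tfrac y2[v,x]\bigr).
$$
Then $\|F(y)\|\leq\varepsilon_N$ for $|y-c|\leq\rho$, because
$\psi_N=\psi'_N=1$ on $|x-cv|\leq2\rho$. By Lemma \ref{l:der},
$\|F^{(N)}(y)\|\leq(C_*N)^N$ for all $y$. If $p$ is the Taylor polynomial of
$F$ of degree $N-1$ at $y=c$, we thus have
$$
\|F(y)-p(y)\|\leq(eC_*|y-c|)^N=\bigl(|y-c|/(4c)\bigr)^N .
$$
Chebyshev's bound for the growth of a polynomial outside an interval, applied
to the real polynomials $\re(p(y),h)_{L^2}$ with $\|h\|=1$, gives
$$
\|p(0)\|\leq(2c/\rho)^N\max_{|y-c|\leq\rho}\|p(y)\|.
$$
Together with \eqref{source}, these estimates imply
\begin{equation}\label{target}
\|F(0)\|\leq4^{-N}+(2c/\rho)^N\bigl((\rho/(4c))^N+\varepsilon_N\bigr)
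\leq C2^{-N}.
\end{equation}

We finish with (F). Given a large $\lambda$, let $N$ be the integer part of
$\lambda/L$ and put $f_N=\mathbf 1_{\{|x|\leq\rho\}}\varphi_Nu$, so that
$\Pi f_N=F(0)$. Take $|w|\leq\rho/2$ and $\zeta=(\xi,\tau)$ with
$|\tau-\tau_0|\leq1/(4L)$, and write
$$
\mathbf 1_Qu=(\mathbf 1_Qu-f_N)+\Pi f_N+(1-\Pi)f_N .
$$
Each of the three terms has an exponentially small transform $T_\lambda$ at
$(w,\zeta)$. The first is uniformly bounded and vanishes for $|w'|\leq\rho$.
For the second we use \eqref{target} and the Schwarz inequality. For the third
we use Plancherel's theorem in $t$: the Gaussian in (F) contributes the factor
$e^{-|\tau'-\lambda\tau|^2/(2\lambda)}$ at frequency $\tau'$, and
$|\tau'-\lambda\tau|\geq N/2$ for $\tau'\notin B_N$ when $\lambda$ is large.
Hence $(0,\tau_0)\notin\WF(u)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{th:2}(a)}
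Let $(g,\tau_0)\in\WF(u)$, let $v\in K$ be a unit vector, and suppose that the
segment $\{g(yv,0):0\leq y\leq b\}$ lies in $\Omega$. Let
$\mathcal N\subset\Omega$ be a compact neighborhood of it. By the
Cauchy--Kovalevskaya theorem, $u$ is locally the sum of an analytic function
and a solution of the homogeneous equation. For all small $r$ such a
decomposition exists near $g'\delta_r(Q)$, for every $g'\in\mathcal N$.
Translating and dilating Lemma \ref{l:step}, we find that if
$g'\in\mathcal N$ and $(g',\tau_0)\in\WF(u)$, then
$$
(g'(crv,t),\tau_0)\in\WF(u)\quad\text{for some }|t|\leq2r^2 .
$$
Apply this $n$ times with $r=b/(cn)$. The accumulated displacement in $t$ is at
most $2nr^2=O(1/n)$, so all the points stay in $\mathcal N$ if $n$ is large.
We obtain $(g(bv,t_n),\tau_0)\in\WF(u)$ with $t_n\to0$. As $\WF(u)$ is closed,
it contains $(g(bv,0),\tau_0)$.

Thus singularities propagate along the integral curves of the fields $X_v$,
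$v\in K$. These fields satisfy the bracket condition on the manifold $gH$. By
the Chow--Rashevskii theorem, any two points of a connected open subset of $gH$
are joined within it by finitely many such curves. This proves (a).

\subsection{A holomorphic family of solutions}
For a complex $k\times k$ matrix $B$ put
$$
P_B=\Delta_z+i\langle Bz,\nabla_z\rangle-\tfrac14\langle Bz,Bz\rangle .
$$
With this notation $P(e^{i\langle\tau,t\rangle}U(x))
=e^{i\langle\tau,t\rangle}P_{J_\tau}U$.

\begin{lemma}\label{l:ck}
For $k\geq1$ there is an entire function $w(z;B,\mu)$ of $z\in\C^k$, of $B$ and
of $\mu\in\C$ such that $P_Bw=\mu w$, $w(0;B,\mu)=1$ and
$$
|w(z;B,\mu)|\leq\exp\bigl(C\|B\|\,|z|^2+C|\mu|^{1/2}|z|\bigr).
$$
\end{lemma}

\begin{proof}
Let $w$ be the power series solution with $w=1$ and $\partial_1w=0$ on $z_1=0$.
Its coefficients are polynomials in $B$ and $\mu$. Put
$\beta=\max|B_{jl}|$,
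$$
\ell=2kz_1+z_2+\dots+z_k,\qquad
\Phi(\ell)=\exp\bigl(\tfrac12\beta\ell^2+|\mu|^{1/2}\ell\bigr),
$$
and write $\ll$ for majorization of Taylor coefficients. Solve the equation for
$\partial_1^2w$, majorize each $(Bz)_j$ by $\beta\ell$, and replace $w$ by
$\Phi(\ell)$. The right hand side is then majorized by
$$
(k-1)\Phi''+(3k-1)\beta\ell\,\Phi'+(k\beta^2\ell^2+|\mu|)\Phi
\ll(5k-2)\Phi''.
$$
This is in turn majorized by $4k^2\Phi''=\partial_1^2(\Phi(\ell))$. Induction
on the power of $z_1$ gives $w\ll\Phi(\ell)$, and the lemma follows.
\end{proof}

Assume now $k=\dim K\geq1$. Let $\Theta=[K,K]^\perp\subset\R^d$; it contains
$\tau_0$. We let $\theta$ vary in the complexification of $\Theta$, with
$|\theta|\leq2\delta$ and $0<\delta\leq\frac12$ small, and write
$J=J_{\tau_0+\theta}$. The spectrum of $J$ consists of $k$ eigenvalues near $0$
and of others near the non-zero, purely imaginary, eigenvalues of
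$J_{\tau_0}$.

Let $E(\theta)$ be the Riesz projection for the first group. Let $A(\theta)$ be
$0$ on the range of $E(\theta)$, and the principal square root of $-J^2$ on its
kernel. Apply the Gram--Schmidt process, for the bilinear scalar product, to
the image under $E(\theta)$ of an orthonormal basis of $K$. This gives a basis
$v_1(\theta),\dots,v_k(\theta)$ of the range of $E(\theta)$. Set
$B(\theta)_{jl}=\langle Jv_l(\theta),v_j(\theta)\rangle$. All these objects are
holomorphic in $\theta$. For real $\theta$ they are real, $E(\theta)$ is an
orthogonal projection, and $A(\theta)$ is symmetric and non-negative. Moreover
$\ker A(0)=K$.

The reason for restricting $\theta$ to $\Theta$ is the first of the estimates
\begin{equation}\label{quad}
\|B(\theta)\|\leq C|\theta|^2,\qquad
|\langle A(\theta)x,x\rangle|\leq C|\theta|^2|x|^2\quad(x\in K).
\end{equation}
Indeed $B(0)=0$. Since $J_{\tau_0}$ is skew and vanishes on $K$, the linear
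part of $B(\theta)_{jl}$ is $\langle\theta,[v_l(0),v_j(0)]\rangle=0$. For
$x\in K$ the holomorphic function $\langle A(\theta)x,x\rangle$ vanishes at $0$
and is non-negative for real $\theta$, so its linear part vanishes as well.

For $\lambda\geq1$, with $z_j=\langle x,v_j(\theta)\rangle$, define
$$
U(x;\theta,\lambda)=e^{-\lambda\langle A(\theta)x,x\rangle/4}\,
w\bigl(z;\lambda B(\theta),\tfrac\lambda2\tr A(\theta)\bigr).
$$
For real $\theta$, the operator $P_{\lambda J}$ is the sum of two operators,
acting on the kernel and on the range of $E(\theta)$. On the kernel
$|Ax|=|Jx|$ and $\langle Jx,Ax\rangle=0$, so the Gaussian factor is an
eigenfunction with eigenvalue $-\frac\lambda2\tr A$. On the range the operator
is $P_{\lambda B}$, and the second factor has the opposite eigenvalue. Hence
$P_{\lambda J}U=0$.

\subsection{Proof of Theorem \ref{th:2}(b)}
After a left translation and an enlargement of $\Omega$, it suffices to treat
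$g=0$ and $\Omega=\{|x|<R\}\times\R^d$. By Lemma \ref{l:ck} and \eqref{quad}
there is a constant $C_R$ such that, for complex $x$ with $|x|\leq R$,
\begin{equation}\label{U}
|U|\leq\exp\bigl(-\tfrac\lambda4\re\langle A(\theta)x,x\rangle
+C_R\lambda|\theta|^2+C_R\sqrt\lambda\bigr),
\end{equation}
and $|\langle A(\theta)x,x\rangle|\leq C_R|\theta|^2$ if moreover $x\in K$. Put
$M=2C_R+1$ and
\begin{gather*}
u_\lambda(x,t)=\int_{\theta\in\Theta,\ |\theta|\leq\delta}
e^{i\lambda\langle\tau_0+\theta,t\rangle-M\lambda\langle\theta,\theta\rangle}
\,U(x;\theta,\lambda)\,d\theta,\\
u=\int_1^\infty e^{-\lambda^{3/4}}u_\lambda\,d\lambda .
\end{gather*}
Each $u_\lambda$ is entire and $Pu_\lambda=0$. On $\Omega$ the integrand
defining $u_\lambda$ is bounded by $e^{-\lambda|\theta|^2+C_R\sqrt\lambda}$.
Thus $u$ is a bounded continuous solution of $Pu=0$ in $\Omega$, and it is
smooth by hypoellipticity. We determine $\WF(u)$ in three steps.

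\smallskip
\emph{The function $u$ is analytic off $H$.} By \eqref{U}, for complex values
of the variables the integrand defining $u_\lambda$ is at most
$e^{\lambda\Psi+C_R\sqrt\lambda}$ in modulus, where
$$
\Psi=-\im\langle\tau_0+\theta,t\rangle-M\re\langle\theta,\theta\rangle
-\tfrac14\re\langle A(\theta)x,x\rangle+C_R|\theta|^2 .
$$
Let $(x_0,t_0)\in\Omega\setminus H$. It is enough to deform the ball of
integration, keeping its boundary fixed, into a contour on which
$\Psi(x_0,t_0,\cdot)<0$. For then, by Stokes' theorem and the continuity of
$\Psi$, the $u_\lambda$ decay exponentially in a complex neighborhood of
$(x_0,t_0)$.

If $x_0\notin K$ the real ball will do, since there
$\Psi\leq-|\theta|^2-\frac14\langle A(\theta)x_0,x_0\rangle<0$. If $x_0\in K$,
the orthogonal projection $t'$ of $t_0$ on $\Theta$ is not zero. We then take
$$
\theta=\vartheta+iht',\qquad h=\varepsilon(\delta^2-|\vartheta|^2),\qquad
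\vartheta\in\Theta,\ |\vartheta|\leq\delta .
$$
On this contour $\Psi\leq-|\vartheta|^2-h(1-2Mh)|t'|^2$, which is negative if
$\varepsilon>0$ is small.

\smallskip
\emph{Only the direction $\tau_0$ occurs.} Extend $u$ by $0$ outside $\Omega$.
Carrying out the integration in $t$ in (F), we bound
$|T_\lambda u(w,(\xi,\tau))|$, for $\lambda\geq1$, by a constant times
$$
\int_1^\infty\!\!\int_{|\theta|\leq\delta}
e^{-\lambda q(\mu/\lambda,\theta,\tau)}\,
e^{C_R\sqrt\mu-\mu^{3/4}}\,d\theta\,d\mu,
$$
where $q(s,\theta,\tau)=\frac12|s(\tau_0+\theta)-\tau|^2+s|\theta|^2$. Let
$\tau$ range over a compact set disjoint from the ray $[0,\infty)\tau_0$. Then
$q$ is positive for $s\geq0$ and tends uniformly to infinity with $s$, so it
has a positive lower bound. By (F) and the first step,
$$
\WF(u)\subset(H\cap\Omega)\times\{\lambda\tau_0:\lambda>0\}.
$$

\smallskip
\emph{Equality holds.} Since $U(0;\theta,\lambda)=1$ and
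$\langle\tau_0,\tau_0+\theta\rangle\geq\frac12$,
$$
\bigl|(\tau_0\cdot\partial_t)^ju(0)\bigr|\geq
C^{-1}2^{-j}\int_1^\infty\lambda^{j-d/2}e^{-\lambda^{3/4}}\,d\lambda .
$$
Up to exponential factors the right hand side grows like $(j!)^{4/3}$, so $u$
is not analytic at $0$. Hence $(0,\tau_0)\in\WF(u)$. The set $H\cap\Omega$ is
convex, and part (a) shows that $\WF(u)$ contains
$(H\cap\Omega)\times\{\tau_0\}$. Theorem \ref{th:2} is proved.

\section{Remarks on the conjecture of Treves}\label{s:rem}

We first prove the Corollary. The variety $\Char P_G$ is a manifold, and at
each of its points some bracket of length two is non-zero. On it the canonical
one form is $\langle\tau,dt-\frac12[x,dx]\rangle$. The symplectic product of
the tangent vectors $X_v+z\cdot\partial_t+\dot\tau\cdot\partial_\tau$ and
$X_{v'}+z'\cdot\partial_t+\dot\tau'\cdot\partial_\tau$ is therefore
$$
\langle\dot\tau,z'\rangle-\langle\dot\tau',z\rangle
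-\langle J_\tau v,v'\rangle .
$$
These data depend only on $\tau$. So the strata are sets $G\times S$ with the
rank of $J_\tau$ constant on $S$, and those on which $J_\tau$ is invertible are
open in $\Char P_G$. The kernel of the form restricted to $G\times S$ is given
by $v\in K_\tau$, $z\in(T_\tau S)^\perp$, $\dot\tau=0$. The leaf through
$(g,\tau)$ is thus
\begin{equation}\label{leaf}
g\bigl(K_\tau\times(T_\tau S)^\perp\bigr)\times\{\tau\}.
\end{equation}

Along a curve $\tau(s)$ in $S$ starting at $\tau$, any $v\in K_\tau$ extends
smoothly to $v(s)\in K_{\tau(s)}$. Differentiating
$\langle\tau(s),[v(s),v']\rangle=0$ at $s=0$, with $v'\in K_\tau$, shows that
$[K_\tau,K_\tau]\subset(T_\tau S)^\perp$. If equality always holds, (T) is
Theorem \ref{th:2}(a). If the inclusion is strict at some $\tau$, then $S$ is
not open, so $K_\tau\neq0$, and the solution of Theorem \ref{th:2}(b)
contradicts (T).

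For a free group, $\tau\mapsto J_\tau$ is an isomorphism onto the skew
matrices. The connected group $GL^+(m,\R)$ acts by automorphisms preserving
the strata, and it is transitive on each component of the set of skew matrices
of a given rank. These components are therefore the manifolds $S$. The tangent
space $T_\tau S$ consists of the forms vanishing on $K_\tau\times K_\tau$, that
is, $T_\tau S=[K_\tau,K_\tau]^\perp$. So (T) holds.

For the group \eqref{six} we have $\det J_\tau=\tau_2^4$, and
$S=\{\tau_1>0,\ \tau_2=0\}$ gives a stratum. There $K_\tau$ is spanned by $e_3$
and $e_4$, so $[K_\tau,K_\tau]=0$, whereas $(T_\tau S)^\perp$ is the $t_2$
axis. The leaves \eqref{leaf} have dimension three, but a solution can be
singular on just a plane in one of them. This completes the proof of the
Corollary.

\smallskip
A finer stratification would not restore the conjecture. For $P_1$ one could
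make the two rays over the origin into separate strata. For the group
\eqref{six}, however, any partition of $\Char P_G$ into connected, conic, left
invariant manifolds of constant symplectic rank has the above set $G\times S$
as one of its pieces.

The dimension three in Theorem \ref{th:1} is the least possible. In the plane
the bracket condition forces $\Char P$ to lie over a proper analytic subset and
to have fibers of dimension one, so the strata have dimension at most two.
Those of dimension one are rays, along which (T) is trivial. A non-symplectic
stratum of dimension two would be, near a generic point, the conormal bundle
of a curve. All the $X_j$ would be tangent to that curve, against the bracket
condition.

Finally, propagation along abnormal curves holds on every stratified group of
step two, by Theorem \ref{th:2}. It fails on a group of step four, and in step
two without the group structure, by Theorem \ref{th:1}. We do not know whether
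it holds on all groups of step three.

\end{document}
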